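# The Cauchy dual subnormality problem for finitely supported, singular and rational measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be the shift on the Dirichlet-type space $D(\mu)$ and let $T'=T(T^*T)^{-1}$ be its Cauchy dual. For a finitely supported measure $\mu$ on the closed disc, we prove that $T'$ is subnormal if and only if the support lies on a diameter. This solves a problem of Khasnis and Sholapurkar. The same classification holds for every measure on the circle that has a singular part or fails Szegő's condition. For rational densities we give a finite necessary and sufficient criterion, and we find a new two-parameter family with subnormal Cauchy dual.

## 1. Introduction

Let $m$ and $A$ be normalized arc length on $\mathbb T$ and normalized area on $\mathbb D$. For a finite positive Borel measure $\mu$ on $\overline{\mathbb D}$, let $P^2(\mu)$ be the closure of the polynomials in $L^2(\mu)$. The space $D(\mu)$ of Richter [14] and Aleman [2] has the norm
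$$\|f\|_\mu^2=\|f\|_{H^2}^2+\int\Big\|\frac{f-f(\lambda)}{z-\lambda}\Big\|_{H^2}^2\,d\mu(\lambda).$$
We use the following standard facts (see [2, 14] and [13, §§1 and 3.1]). The polynomials are dense, $T=M_z$ is bounded, and for polynomials $p$,
$$\langle p,1\rangle_\mu=p(0),\qquad \|zp\|_\mu^2=\|p\|_\mu^2+\int|p|^2d\mu .\tag{1}$$
Measures on $\mathbb T$ give exactly the cyclic analytic 2-isometries. Measures on $\overline{\mathbb D}$ give completely hyperexpansive operators.

### The problem and previous results

Shimorin [15] introduced the Cauchy dual $T'$. Athavale [5] proved that it is subnormal for completely hyperexpansive weighted shifts, which covers $\mu=cm$. Chavan [8, Question 2.11] asked whether this holds for all completely hyperexpansive operators. Anand, Chavan, Jabłoński and Stochel found counterexamples [3], including cyclic 2-isometries [4]. Two classification problems followed.

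* **Chavan–Ghara–Reza [9].** Classify the measures on $\mathbb T$ for which $T'$ is subnormal.
* **Khasnis–Sholapurkar [12, Problem 1].** Do this for finitely supported measures on $\mathbb T$.

To my knowledge, the best previous results are these.

* Badea and Suciu [6] proved subnormality for one atom on $\mathbb T$.
* Chavan, Ghara and Reza [9] proved it for two antipodal atoms. They also gave a criterion, consisting of infinitely many matrix inequalities, when the de Branges–Rovnyak symbol is rational with simple poles.
* Khasnis and Sholapurkar [12] showed with computer assistance that subnormality fails for $\delta_1+\delta_i$. They suggested that only antipodal supports work. I also recall later work of theirs on two non-antipodal unit masses and on three equally spaced points. Those cases are contained in Corollary B.

### New results

An operator $S$ is *2-hyponormal* if $\sum_{i,j=0}^2\langle S^jx_i,S^ix_j\rangle\ge0$ for all $x_0,x_1,x_2$. Subnormal operators are 2-hyponormal.

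**Theorem A.** *Let $\mu$ be a finite positive measure on $\overline{\mathbb D}$. Suppose that $L^2(\mu|_E)\subset P^2(\mu)$ for some Borel set $E$ with $0\notin E$ and $\mu(E)>0$. The following are equivalent:*

1. *$T'$ is subnormal;*
2. *$T'$ is 2-hyponormal;*
3. *$\mu$ is carried by a diameter of $\overline{\mathbb D}$.*

*The implication 3 ⇒ 1 needs no hypothesis on $P^2(\mu)$.*

**Corollary B.**

(a) *If $\mu$ is finitely supported in $\overline{\mathbb D}$, then $T'$ is subnormal if and only if the support lies on a diameter.*

(b) *Let $\mu=w\,m+\mu_s$ be the Lebesgue decomposition of a measure on $\mathbb T$. Suppose that $\mu_s\ne0$ or $\log w\notin L^1$. Then $T'$ is subnormal if and only if $\mu=c_1\delta_\zeta+c_2\delta_{-\zeta}$ with $\zeta\in\mathbb T$ and $c_1,c_2\ge0$.*

In (a) we have $P^2(\mu)=L^2(\mu)$. For (b), use the Szegő–Kolmogorov–Krein theorem [11]: $L^2(\mu_s)\subset P^2(\mu)$, and $P^2(\mu)=L^2(\mu)$ when $\log w\notin L^1$.

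On the circle, this leaves the measures $w\,m$ with $\log w\in L^1$. Let $w\not\equiv0$ be a rational function that is finite and nonnegative on $\mathbb T$. Let $d$ be its number of poles in $\mathbb D$, counted with multiplicity. Put
$$\psi=\sum_{k\ge0}\hat w(k)z^k,\qquad \rho=\frac{1-z\psi'}{w},\qquad g_j=z^j+\sum_{n\ge0}\min(j,n)\hat w(n-j)z^n,$$
$$Z=\{0\}\cup\{a\in\overline{\mathbb D}:w(a)=0\},\qquad Z_0=\{a\in\mathbb D:\ w(a)=w'(a)=0,\ a\psi'(a)=1\}.$$
Fix $\zeta\in\mathbb T\setminus Z$. Call $w$ *admissible* if
$$\omega(z)=\frac1{w(\zeta)}\exp\Big(2\operatorname{Re}\int_\zeta^z\frac{\rho(x)-1}{x}\,dx\Big)\tag{2}$$
is single-valued on $\overline{\mathbb D}\setminus Z$, equals $1/w$ on $\mathbb T\setminus Z$, and is area integrable.

**Theorem C.** *For such $w$ and $\mu=w\,m$, the operator $T'$ is subnormal if and only if $d\le3$, $w$ is admissible, and for some numbers $c_a\ge 0$ the measure $\nu=\omega A+\sum_{a\in Z_0}c_a\delta_a$ satisfies*
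$$\int g_j\overline{g_k}\,d\nu=\delta_{jk}+\min(j,k)\hat w(k-j),\qquad 0\le j,k<d.\tag{3}$$

Thus at most nine real equations have to be checked. The behaviour of (2) at the origin forces $0<w(0)<\infty$. This excludes, for example, all nonconstant trigonometric polynomials and all nonconstant Poisson kernels. Nevertheless, constant densities and antipodal atoms are not the only examples.

**Theorem D.** *For every $0<a<\beta<1$ there is $c>0$ such that $T'$ is subnormal for*
$$d\mu=c\,\Big|\frac{1-az}{1-\beta z}\Big|^2dm .$$

We also settle the subnormality problem for all 2-isometries with finite-rank defect, cyclic or not (Corollary 2).

**Scope.** The Khasnis–Sholapurkar problem is solved completely. The Chavan–Ghara–Reza problem remains open for non-rational densities with $\log w\in L^1$, where we prove only a regularity restriction (Proposition 4). We do not determine whether the conditions of Theorem C can be met with $d=2$ or $3$.

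### Method

We start from the key idea of Luo and Rydhe [13], which is to study $D(\mu)$ through the range of the defect operator $T^*T-I$. Both $T^*$ and the backward shift $T'^*$ act on this range. In finite rank, Luo and Rydhe relate their characteristic polynomials by a spectral factorization [13, Lemmas 3.2 and 3.3]. We lift that factorization to an operator identity, (4) below, which holds for every $\mu$.

## 2. Reduction to the defect space

**Lemma 1.** *Let $T$ be a bounded operator on a Hilbert space $\mathcal H$. Suppose that $J:\mathcal H\to\mathcal E$ has dense range, $U$ is a contraction on $\mathcal E$, and*
$$T^*T=I+J^*J,\qquad JT=UJ.$$
*Put $Q=(I+JJ^*)^{-1}$ and $R=Q^{1/2}UQ^{1/2}$.*

(a) *$T'$ is subnormal if and only if $R$ is subnormal.*

(b) *If $T'$ is 2-hyponormal, then $U^*QU\ge UQU^*$.*

*Proof.* Write $S=T'$ and $V=Q^{1/2}J$. Then $V$ has dense range. We have $S^*S=(I+J^*J)^{-1}=I-J^*QJ$ and $J(I+J^*J)^{-1}=QJ$. Hence
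$$I-S^*S=V^*V,\qquad VS=RV.$$

(a) By Agler's theorem [1], a contraction $X$ is subnormal if and only if
$$B_n(X)=\sum_k(-1)^k\binom nkX^{*k}X^k\ge0\quad\text{for all }n\ge0.$$
Both $S$ and $R$ are contractions, and $B_{n+1}(S)=V^*B_n(R)V$. This proves (a).

(b) Fix $x,y$ and put
$$a_n=\|S^nx\|^2+2\operatorname{Re}\langle S^{n+1}x,S^ny\rangle+\|S^{n+1}y\|^2.$$
Applying 2-hyponormality to $(S^nx,\ S^ny-S^{n+1}x,\ -S^{n+1}y)$ gives $a_n-2a_{n+1}+a_{n+2}\ge0$. A bounded convex sequence is nonincreasing, so
$$0\le a_0-a_1=\|Vx\|^2+2\operatorname{Re}\langle RVx,Vy\rangle+\|RVy\|^2.$$
By density we may replace $(Vx,Vy)$ by $(-R^*\eta,\eta)$ for any $\eta\in\mathcal E$. This gives
$$0\le R^*R-RR^*=Q^{1/2}(U^*QU-UQU^*)Q^{1/2}.\qquad\blacksquare$$

**Corollary 2.** *Let $T$ be any 2-isometry for which $\Delta=T^*T-I$ has finite rank. Then $T'$ is subnormal if and only if $\Delta T^2\Delta=\Delta^2T^2$.*

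*Proof.* A 2-isometry satisfies $\Delta\ge0$ and $T^*\Delta T=\Delta$. Take $\mathcal E=\operatorname{ran}\Delta$ and $J=\Delta^{1/2}$. The relation $UJ=JT$ defines an isometry on the finite-dimensional space $\mathcal E$, so $U$ is unitary.

In finite dimensions $R$ is subnormal exactly when it is normal, that is, when $U^*QU=UQU^*$. This says that $U^2$ commutes with $\Delta|_{\mathcal E}$, or equivalently $JT^2\Delta=\Delta JT^2$. Now multiply by $\Delta^{1/2}$, which is injective on $\mathcal E$. ∎

From now on $T$ is the shift on $D(\mu)$ and $S=T'$. By (1), Lemma 1 applies with $\mathcal E=P^2(\mu)$, $U=M_z$, and $Jp=p$ for polynomials $p$. We write $(e\otimes e)f=\langle f,e\rangle e$.

**Lemma 3.** *The operator $I-Q$ is Hilbert–Schmidt, and*
$$Q^{-1}+UQU^*=I+UU^*+1\otimes1.\tag{4}$$

*Proof.* By (1), the range of $T$ is the orthogonal complement of the unit vector $1$. Thus $T(T^*T)^{-1}T^*=I-1\otimes1$. Multiply by $J$ on the left and by $J^*$ on the right. Since $J(I+J^*J)^{-1}J^*=I-Q$, we get
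$$U(I-Q)U^*=Q^{-1}-I-1\otimes1,$$
which is (4).

Iterating (1) gives $\|z^kp\|_\mu^2\ge k\int|z^kp|^2d\mu$. So $J$ has norm at most $k^{-1/2}$ on a subspace of codimension $k$. Hence $JJ^*$ is compact and its $(k+1)$st eigenvalue is at most $1/k$. Therefore $I-Q=QJJ^*$ is Hilbert–Schmidt. ∎

For $|z|=1$, identity (4) can be written as
$$(z-U)(z-U)^*+1\otimes1=(z-UQ)\,Q^{-1}(z-UQ)^*.$$
When $\mu$ is finitely atomic, taking determinants gives the factorization in [13, Lemma 3.3].

## 3. Proof of Theorem A

If $\mu$ is carried by a diameter, then $U$ is a scalar multiple of a self-adjoint operator, and so is $R$. Lemma 1(a) gives 3 ⇒ 1. The implication 1 ⇒ 2 is standard.

Assume that $S$ is 2-hyponormal. By Lemma 1(b),
$$C:=U^*QU-UQU^*\ge0 .$$

**Step 0: an atom at the origin.** Suppose that $c=\mu(\{0\})>0$ and $1_{\{0\}}\in P^2(\mu)$. Put $\mu_1=\mu-c\delta_0$. Then $P^2(\mu)=\mathbb C1_{\{0\}}\oplus P^2(\mu_1)$ and $U=0\oplus U_1$.

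Let $Q_1$ be the compression of $Q$ to $P^2(\mu_1)$. Its inverse is a Schur complement of $Q^{-1}$. By (4), the upper left entry of $Q^{-1}$ is $1+c$ and the column below it is $\sqrt c\cdot1$. Consequently
$$Q_1^{-1}+U_1Q_1U_1^*=I+U_1U_1^*+(1+c)^{-1}\,1\otimes1 .$$
Compression also shows that $U_1^*Q_1U_1\ge U_1Q_1U_1^*$ and that $I-Q_1$ is Hilbert–Schmidt. In this case we replace $(\mu,U,Q)$ by $(\mu_1,U_1,Q_1)$.

We may therefore assume that no nonzero element of $P^2(\mu)$ is supported at the origin. We shall use only that $C\ge0$, that $X=I-Q$ is Hilbert–Schmidt, and that
$$Q^{-1}+UQU^*=I+UU^*+\kappa\,1\otimes1\quad\text{for some }\kappa>0.\tag{5}$$

Define
$$\mathcal K=\{f\in P^2(\mu):\ \bar z^nf\in P^2(\mu)\text{ for all }n\}.$$
This closed subspace reduces multiplication by $z$ on $L^2(\mu)$, so $\mathcal K=L^2(\mu|_F)$ for a Borel set $F$. It is nonzero by hypothesis, and by our reduction we may take $0\notin F$. It reduces $U$, and $U|_{\mathcal K}$ is normal.

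**Step 1: $C$ vanishes on $\mathcal K$.** We use a trace argument in the spirit of Berger–Shaw [7] and Voiculescu [16].

Let $P_n$ be the orthogonal projection onto the span of the functions $1_{F\cap\square}$, where $\square$ runs over the half-open dyadic squares of side $2^{-n}$. These finite-rank projections increase to $P_{\mathcal K}$. Only $O(4^n)$ squares meet the disc, and $z$ varies by $O(2^{-n})$ on each. Hence $(I-P_n)UP_n$ and $(I-P_n)U^*P_n$ are bounded in the Hilbert–Schmidt norm $\|\cdot\|_2$. So are the commutators $[U,P_n]$ and $[U^*,P_n]$.

Since $P_n(U^*U-UU^*)=0$, the operators
$$Y_n=U^*P_nU-UP_nU^*=[U^*,P_n]U-[U,P_n]U^*$$
are bounded in $\|\cdot\|_2$. They tend strongly to $0$, and therefore weakly to $0$ in the Hilbert–Schmidt class. Now $C=U^*U-UU^*+UXU^*-U^*XU$, so
$$\operatorname{tr}(P_nC)=\operatorname{tr}(XY_n)\to0 .$$
The left side is nonnegative and nondecreasing, so it is always zero. Since $C\ge0$, we conclude that $C\mathcal K=0$.

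**Step 2: $\mathcal K$ reduces $Q$.** Step 1 says that $U^*X(zf)=zX(\bar zf)$ for $f\in\mathcal K$. Put $\sigma=z/\bar z$ for $z\neq0$. Since $\bar z\mathcal K$ is dense in $\mathcal K$,
$$U^*X(\sigma f)=zXf,\qquad f\in\mathcal K.\tag{6}$$
Let $X_0=X|_{\mathcal K}$. Multiplication by $\sigma$ is unitary on $\mathcal K$, so (6) gives
$$\|U^*X_0\|_2=\|zX_0\|_2=\|\bar zX_0\|_2<\infty.$$
But $U^*X_0$ is $\bar zX_0$ followed by the projection of $L^2(\mu)$ onto $P^2(\mu)$. Equality of the norms forces $U^*X_0=\bar zX_0$. Thus (6) becomes
$$X(\sigma f)=\sigma Xf\quad\text{off the origin},\qquad f\in\mathcal K.\tag{7}$$
It follows that $\bar z^nXf=z^nX(\sigma^{-n}f)\in P^2(\mu)$ for all $n\ge1$. Hence $X\mathcal K\subset\mathcal K$. Since $X$ is self-adjoint, $\mathcal K$ reduces $Q$.

**Step 3: conclusion.** By (5), $\mathcal K$ reduces $1\otimes1$. The function $1$ is not orthogonal to $\mathcal K$, so $1\in\mathcal K$ and $\mathcal K=L^2(\mu)$.

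Multiplication by $\sigma$ commutes with $U$ and $U^*$, and by (7) with $Q$. By (5) it commutes with $1\otimes1$. Therefore $z/\bar z$ is constant $\mu$-almost everywhere, which means that $\mu$ is carried by a diameter. Restoring an atom at the origin preserves this conclusion. ∎

## 4. A moment identity

From now on $\mu\ne0$ is a measure on $\mathbb T$. By (1),
$$\langle z^j,z^n\rangle_\mu=\delta_{jn}+\min(j,n)\hat\mu(n-j).\tag{8}$$
For $f\in D(\mu)$ define
$$Gf=\sum_{n\ge0}\langle f,z^n\rangle_\mu\, z^n .$$
Since $\|z^n\|_\mu=O(\sqrt n)$, the map $G$ is continuous into $\operatorname{Hol}(\mathbb D)$. It is injective because the polynomials are dense.

The relations $S^*T=I$ and $S^*1=0$ show that $S^*$ is the backward shift. Hence
$$G1=1,\qquad GSf=zGf,\qquad \langle f,S^n1\rangle_\mu=\hat f(n).\tag{9}$$
In particular, $1$ is cyclic for $S$.

Suppose that $S$ is subnormal. By the model for cyclic subnormal operators [10], there are a probability measure $\nu$ on $\overline{\mathbb D}$ and a unitary $W:D(\mu)\to P^2(\nu)$ with $W1=1$ and $WSf=zWf$. Let $\mathcal O$ denote the functions holomorphic near $\overline{\mathbb D}$. By (9),
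$$\int Wf\,\bar q\,d\nu=\int f\bar q\,dm,\qquad f\in D(\mu),\ q\in\mathcal O.\tag{10}$$
Take $f=1$ and $q=((1+\bar\zeta z)/2)^n$ with $\zeta\in\mathbb T$, and let $n\to\infty$. This shows that $\nu$ has no atoms on $\mathbb T$.

**Proposition 4.** *If $S$ is subnormal, then for every $k$ the measure $\mu$ has a $C^k$ density outside a closed set of length zero.*

*Proof.* For $|\lambda|<1$ put $e_\lambda=(1-\lambda z)^{-1}$ and $\tau(\lambda)=\sum_{j\ge1}\hat\mu(-j)\lambda^j$. Let $f_0=z-2S1$. Summing (8) gives
$$(1-\lambda z)^2Ge_\lambda=1+\lambda Gf_0+\lambda\tau(\lambda)z .$$
Since $G$ is injective, $(I-\lambda S)^2e_\lambda=1+\lambda f_0+\lambda\tau(\lambda)S1$. Apply $W$ and use (10) with $f=e_\lambda$ and $q=(z-\bar\lambda)^n$, where $n=k+3$. The right side of (10) vanishes, so
$$\lambda\tau(\lambda)\int\frac{z(\bar z-\lambda)^n}{(1-\lambda z)^2}\,d\nu=-\int\frac{(1+\lambda Wf_0)(\bar z-\lambda)^n}{(1-\lambda z)^2}\,d\nu .$$
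Because $|\bar z-\lambda|\le|1-\lambda z|$, both integrals have bounded $\lambda$-derivatives up to order $k+1$. They therefore extend to $C^k$ functions on $\overline{\mathbb D}$.

The coefficient of $\lambda^{n-1}$ in the first integral is $n\int|z|^2(|z|^2-1)^{n-1}d\nu$. It is nonzero because, in the notation of Lemma 1,
$$\int|z|^2(1-|z|^2)\,d\nu=\|RV1\|^2>0.$$
Here we used that $U$ is an isometry. So the first integral is not identically zero, and its boundary zero set is closed and has length zero. Off this set, $\tau$ is $C^k$ up to $\mathbb T$. Finally, the Poisson integral of $\mu$ at $\bar\lambda$ equals $\hat\mu(0)+2\operatorname{Re}\tau(\lambda)$. ∎

## 5. Proof of Theorem C

Let $\mu=w\,m$ with $w$ rational, and let $P_+$ be the Riesz projection. Checking on monomials with (8) gives $Gz^j=g_j$ and
$$Gp=(1-z\psi')p+z\,(P_+(wp))'\tag{11}$$
for every polynomial $p$. In particular $Gp\in\mathcal O$. By (9) and the injectivity of $G$, we have $p=(Gp)(S)1$. So if $S$ is subnormal, then $Wp=Gp$, and (10) reads
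$$\int Gp\,\bar q\,d\nu=\int p\bar q\,dm,\qquad q\in\mathcal O.\tag{12}$$

### 5.1. A differential equation for $\nu$

Let $b$ be the monic polynomial of degree $d$ whose zeros are the poles of $w$ in $\mathbb D$. Put $\alpha=zwb$ and $\gamma=Gb$. Both lie in $\mathcal O$, and the zero set of $\alpha$ in $\overline{\mathbb D}$ is $Z$. By (11), for polynomials $u$,
$$G(bu)=\gamma u+\alpha u',\qquad \gamma-\alpha'=\alpha\,\frac{\rho-1}{z}.\tag{13}$$
Write $\partial=\partial/\partial z$. Polynomials in $z,\bar z$ are dense in $C^1(\overline{\mathbb D})$, so (12) implies
$$\int(\gamma\chi+\alpha\,\partial\chi)\,d\nu=\int b\chi\,dm,\qquad\chi\in C^1(\overline{\mathbb D}).\tag{14}$$

Fix smooth cutoffs $0\le\eta_\varepsilon\le1$ that vanish near $Z$, equal $1$ at distance at least $\varepsilon$ from $Z$, and satisfy $|\nabla^j\eta_\varepsilon|=O(\varepsilon^{-j})$ for $j=1,2$.

**Lemma 5.** *Let $\nu$ be a finite positive measure on $\overline{\mathbb D}$ without atoms on $\mathbb T$. It satisfies (14) if and only if $w$ is admissible and $\nu=\omega A+\sum_{a\in Z_0}c_a\delta_a$ with $c_a\ge0$.*

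*Proof.* Assume (14). Near any point of $\overline{\mathbb D}\setminus Z$, choose a zero-free holomorphic $h$ with $h'/h=(\rho-1)/z$.

Inside $\mathbb D$, equation (14) says that $\partial(\alpha\nu)=\gamma\nu$ as distributions. By (13), this gives $\partial(\nu/|h|^2)=0$. A real distribution annihilated by $\partial$ is locally constant. So on $\mathbb D\setminus Z$ the measure $\nu$ has a density $\omega$ that is locally a constant multiple of $|h|^2$. This density is smooth up to $\mathbb T\setminus Z$.

For $\chi$ vanishing near $Z$, Stokes' formula gives
$$\int(\gamma\chi+\alpha\,\partial\chi)\,\omega\,dA=\int\partial(\alpha\chi\omega)\,dA=\int b\chi\, w\omega\,dm.\tag{15}$$
Subtracting this from (14), we obtain
$$\int_{\mathbb T}(\gamma\chi+\alpha\,\partial\chi)\,d\nu=\int b\chi\,(1-w\omega)\,dm .$$
Taking $\chi=(1-|z|^2)\chi_1$ shows that $\nu$ vanishes on $\mathbb T\setminus Z$, and hence on $\mathbb T$. It follows that $w\omega=1$ on $\mathbb T\setminus Z$. So $\omega$ is given by (2), and $w$ is admissible.

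Now let $w$ be any admissible density. Apply (15) to $\eta_\varepsilon\chi$. The functions $\alpha\,\partial\eta_\varepsilon$ are uniformly bounded, so dominated convergence shows that $\omega A$ itself satisfies (14). Therefore $\omega A+\sum_{a\in Z\cap\mathbb D}c_a\delta_a$ satisfies (14) exactly when $c_a\gamma(a)=0$ for every $a$.

It remains to show that the zeros of $\gamma$ in $Z\cap\mathbb D$ are the points of $Z_0$. A pole of $w$ at $0$ would give $\omega\asymp|z|^{-2}$, which is not integrable. Hence $\gamma(0)=b(0)\ne0$. At a zero $a\ne0$ of $w$,
$$\gamma(a)=b(a)\big(1-a\psi'(a)+aw'(a)\big),\qquad b(a)\neq 0.$$
If this vanishes and $w'(a)\ne0$, then $\rho/z$ has a simple pole at $a$ with residue $-1$. Then $\omega\asymp|z-a|^{-2}$, which is again not integrable. So $\gamma(a)=0$ if and only if $a\in Z_0$. ∎

### 5.2. The criterion

If $S$ is subnormal, Lemma 5 gives admissibility and the form of $\nu$. Equations (3) hold because $W$ is unitary and $Wz^j=g_j$.

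Conversely, suppose that $w$ is admissible and that $\nu$, of the stated form, satisfies (3). On polynomials, consider the Hermitian form
$$H(p,q)=\int Gp\,\overline{Gq}\,d\nu-\langle p,q\rangle_\mu .$$
By Lemma 5 we may use (14) with $\chi=u\overline{Gq}$. This gives
$$\int G(bu)\overline{Gq}\,d\nu=\int bu\,\overline{Gq}\,dm=\langle bu,q\rangle_\mu .$$
So $H$ vanishes whenever one argument is divisible by $b$. By (3), it also vanishes when both arguments have degree less than $d$. Hence $H=0$.

The measure $\nu$ is carried by $\mathbb D$, and $G$ is continuous into $\operatorname{Hol}(\mathbb D)$. Therefore $G:D(\mu)\to L^2(\nu)$ is an isometry. By (9) it intertwines $S$ with the normal operator $M_z$, so $S$ is subnormal.

### 5.3. The bound $d\le3$

Suppose that $S$ is subnormal and $d\ge4$. We construct a function whose integral against $\nu$ is both zero and positive.

Write $w=\psi+v/b$, where $v$ is a polynomial coprime to $b$. Choose a polynomial $p$ with $vp\equiv1\pmod b$. Then $wp=f+1/b$ for some $f\in\mathcal O$. Put $g=Gp$ and $\varphi=zf$, and define
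$$\mathcal L\chi=g\chi+\varphi\,\partial\chi,\qquad \overline{\mathcal L}\chi=\bar g\chi+\bar\varphi\,\bar\partial\chi .$$

For $0\le j\le d$ we have $P_+(wz^jp)=z^jf+\delta_{jd}$. So (11) gives $G(z^jp)=\mathcal Lz^j$ for these $j$. By (12),
$$\int\bar q\,\mathcal L\chi\,d\nu=\int\bar q\,p\chi\,dm\tag{16}$$
whenever $q\in\mathcal O$ and $\chi$ is a polynomial in $z,\bar z$ of degree at most $d$ in $z$.

The operator
$$\mathcal M=\mathcal L\overline{\mathcal L}=|g|^2+\bar g\varphi\,\partial+g\bar\varphi\,\bar\partial+|\varphi|^2\partial\bar\partial$$
commutes with complex conjugation. It satisfies $\mathcal M\Phi=\bar g\,\mathcal L\Phi+\bar\varphi\,\mathcal L\bar\partial\Phi$.

Let $\Phi=(1-|z|^2)^2z^j\bar z^k$ with $j\le d-2$. Both $\Phi$ and $\bar\partial\Phi$ vanish on $\mathbb T$, so (16) gives
$$\int\mathcal M\Phi\,d\nu=0.\tag{17}$$
By conjugation, (17) holds whenever $\min(j,k)\le d-2$.

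The zeros and poles of $w$ are symmetric with respect to $\mathbb T$, so $w$ has at most $d$ zeros in $\mathbb D$. The polynomials in $z,\bar z$ of total degree at most $d-2$ form a space of dimension $d(d-1)/2>d$. Some nonzero $P$ in this space therefore vanishes at all these zeros. Every monomial $z^j\bar z^k$ of $|P|^2$ has $\min(j,k)\le d-2$. Hence (17) holds for
$$\Phi=(1-|z|^2)^2|P|^2.$$

We now show that the integral in (17) is positive for this $\Phi$. At $a\in Z_0$ the function $\Phi$ attains its minimum value $0$, so $\mathcal M\Phi(a)=|\varphi(a)|^2\partial\bar\partial\Phi(a)\ge0$. The atoms of $\nu$ thus contribute a nonnegative amount.

For the absolutely continuous part, note that $g=(1-z\psi')p+zf'$. Off $Z$,
$$g-\frac{\partial(\varphi\omega)}{\omega}=g-\varphi'-f(\rho-1)=\rho\,(wp-f)=\frac\rho b ,$$
and this function is holomorphic there. The function $\eta_\varepsilon\Phi$ vanishes near $Z$, and it vanishes with its gradient on $\mathbb T$. Two integrations by parts give
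$$\int\mathcal M(\eta_\varepsilon\Phi)\,\omega\,dA=\int\eta_\varepsilon\Phi\,|\rho/b|^2\,\omega\,dA .$$

The functions $\mathcal M(\eta_\varepsilon\Phi)$ are uniformly bounded. Indeed, $\Phi$ vanishes to second order at each point of $Z\setminus\{0\}$, and $\varphi(0)=0$. Since $\rho\not\equiv0$, dominated convergence and Fatou's lemma yield
$$\int\mathcal M\Phi\,\omega\,dA\ge\int\Phi\,|\rho/b|^2\,\omega\,dA>0 .$$
This contradicts (17) and completes the proof of Theorem C. ∎

## 6. Proof of Theorem D

For $0\le\theta<1$ put
$$s=\frac{\theta\beta(1-a^2)}{(\beta-a)(1-a\beta)}+\frac{\beta(\beta-a)}{(1-a\beta)(1-\beta^2)}>0,\qquad c=\frac{\beta}{as},$$
$$w=c\,\frac{(z-a)(1-az)}{(z-\beta)(1-\beta z)},\qquad \omega_\theta=\frac1c\,|z|^{2s-2}\Big|\frac{z-a}{1-az}\Big|^{-2\theta}\Big|\frac{1-\beta z}{1-az}\Big|^2 .$$
On $\mathbb T$ the function $w$ has the required form, and $\omega_\theta=1/w$. The function $\omega_\theta$ is integrable. Also $d=1$ and $Z_0=\emptyset$.

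We check that $\omega_\theta$ is the function (2). Let
$$\rho_1=1+z\,\partial\log\omega_\theta=s-\frac{\theta(1-a^2)z}{(z-a)(1-az)}-\frac{(\beta-a)z}{(1-az)(1-\beta z)} .$$
The choice of $s$ gives $\rho_1(\beta)=0$, and $w(a)=0$. Hence $w\rho_1\in\mathcal O$. The choice of $c$ gives $(w\rho_1)(0)=1$. Differentiating $w\omega_\theta=1$ along the circle $z=e^{it}$ gives
$$\operatorname{Im}(w\rho_1)=\tfrac12\,\frac{d}{dt}w(e^{it})=\operatorname{Im}(1-z\psi').$$
So $w\rho_1$ and $1-z\psi'$ have the same imaginary part on $\mathbb T$ and the same value at $0$. They are therefore equal. Thus $\rho_1=\rho$, and $w$ is admissible with $\omega=\omega_\theta$.

Since $g_0=1$, condition (3) is the single equation
$$I(\theta):=\int\omega_\theta\,dA=1 .$$
The function $I$ is continuous on $[0,1)$. It tends to $\infty$ as $\theta\to1$, by Fatou's lemma applied near $a$. At $\theta=0$, expanding $(1-\beta z)/(1-az)$ in a power series gives
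$$I(0)=\frac a\beta\Big(1+(\beta-a)^2\sum_{n\ge1}\frac{s\,a^{2n-2}}{n+s}\Big)<\frac a\beta\Big(1+\frac{(\beta-a)^2}{1-a^2}\Big)=1-\frac{(\beta-a)(1-a\beta)}{\beta(1-a^2)}<1 .$$
Hence $I(\theta)=1$ for some $\theta\in(0,1)$. For the corresponding $c$, Theorem C shows that $T'$ is subnormal. ∎
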